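\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\om}{\omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ana}{\Sigma^1_1}
\newcommand{\Det}{\mathbf{Det}}
\newcommand{\WDet}{\textbf{W-Det}}
\newcommand{\CFL}{\mathbf{CFL}_\om}
\newcommand{\BCL}{\mathbf{BCL}(1)_\om}
\newcommand{\rBCL}{\textbf{r-BCL}(1)_\om}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\rd}{\mathsf{read}}
\newcommand{\pr}{\mathsf{print}}

\title{\bf The Determinacy of Context-Free Games:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

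\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Finkel's theorem that all Gale-Stewart games
specified by real-time $1$-counter B\"uchi automata are determined if and only
if all effective analytic games are. One player must write out the computation
of a deterministic program that lists the edges of a tree. A counter is enough
to catch him cheating, and it is also enough to follow a branch of the tree.
The only results used are Kleene's normal form and the universality of counter
machines. The same coding gives short proofs of Finkel's two theorems on Wadge
games: the determinacy of $1$-counter Wadge games is equivalent to effective
analytic determinacy, and there is a Wadge game between a $1$-counter language
and a regular language whose determinacy is independent of ZFC.
\end{abstract}

\section{Introduction}

In the Gale-Stewart game $G(L)$, two players take turns to produce the letters
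of an infinite word, and the first player tries to make this word belong to
$L$. Martin showed in ZFC that one of the players has a winning strategy
whenever $L$ is Borel, see \cite{Kechris}. For the class $\Ana$ of effective
analytic sets, determinacy is no longer provable: by theorems of Martin and
Harrington it is equivalent to the existence of $0^\sharp$
\cite{Harrington,Jech}.

In computer science these games model the interaction of a program with its
environment, and $L$ is given by an automaton. They can be solved effectively
when the automaton is finite \cite{BL} or is a deterministic pushdown automaton
\cite{Wal}. Finkel \cite{Fin13} discovered that with nondeterminism even the
existence of a winning strategy escapes ZFC. Determinacy for real-time
$1$-counter B\"uchi automata is already as strong as $\Ana$-determinacy. The
same paper proves the corresponding result for Wadge games, and exhibits one
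Wadge game whose determinacy depends on the model of set theory. Further work
concerns $2$-tape automata \cite{Fin16}, Petri nets \cite{FS21}, and pushdown
automata with weaker acceptance conditions \cite{LT}.

The proof in \cite{Fin13}, which is the only one we know of, simulates a
nondeterministic machine in three stages. A $2$-counter automaton is replaced
by a real-time $8$-counter automaton, then by a $1$-counter automaton with
$\lambda$-transitions, and then by a real-time one. The first two simulations
are substantial and are imported from \cite{Fin06}. Each stage has its own
padding of the input and its own transfer of winning strategies, and the
paddings have to be adjusted so that the right player writes the right letters.

In this paper we simulate no nondeterministic machine. A word $x$ lies in a
$\Ana$ set if and only if a certain tree, computable from $x$, has an infinite
branch. We take a \emph{deterministic} counter program that reads $x$ and
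prints the edges of this tree, and we code $x$ by the sequence of instructions
that the program executes. An automaton then has two easy tasks, and each of
its runs attempts only one of them. It can show that a word is not a code by
tracking one counter of the program. Or it can trust the word and follow a
branch, keeping the current node in its counter. Both tasks are done in real
time, however slow the program is. In the game, Player 2 writes the whole code
and Player 1 only supplies her share of the input, so a single transfer of
strategies suffices.

We then apply the coding to Wadge games. A complete analytic set with empty
interior takes the place of the Wadge sums and of Hurewicz's theorem used in
\cite{Fin13}. In the independence result, the perfect set theorem and its
effective version take the place of the absoluteness arguments.

The three theorems are Finkel's, and several ingredients of our proofs have
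earlier sources. Accepting all non-codes, and making a player lose when he
leaves the set of codes, are ideas of \cite{Fin06,Fin13}. The use of the
largest thin $\Pi^1_1$ set comes from \cite{Fin09}. Recognizing the invalid
computations of a counter machine with one counter is classical, see
\cite{Ibarra}, and making a player write the transitions of such a machine is
common in undecidability proofs for games, see for instance \cite{Energy}.
Our branch-following automaton is a variant, with a zero test, of the automata
by which Skrzypczak \cite{Skr} obtains $\Ana$-complete languages; blocks of the
same kind occur in \cite{FS14}. What we add is the observation that these two
devices together replace all the simulations, and the shorter arguments for
Wadge games.

Section 2 fixes the notation and states the two classical results that we need.
Gale-Stewart games are treated in Section 3 and Wadge games in Section 4.
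Section 5 contains some final remarks.

\section{Recall of known notions and results}

We work in ZFC. Alphabets are finite and have at least two letters. The empty
word is $\lambda$. For an infinite word $x$ we write $x(n)$ for its $n$th
letter, $n\geq1$, and $x[n]$ for its prefix of length $n$. The space $X^\om$
carries the Cantor topology, and $L^-$ is the complement of $L\subseteq X^\om$.

A \emph{real-time $1$-counter B\"uchi automaton} has finitely many states and
a counter with values in $\N$, initially $0$. At each step it reads one letter,
may test whether the counter is zero, and nondeterministically chooses a
transition, which changes the state and adds $-1$, $0$ or $1$ to the counter.
It accepts an infinite word if some run reads the whole word and visits
accepting states infinitely often. The class of languages so accepted is
$\rBCL$. It contains the regular $\om$-languages. It is effectively closed
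under finite unions, since an automaton can choose at its first step which of
several automata to imitate. Allowing steps that read no letter gives the class
$\BCL$, and allowing a stack as well gives the class $\CFL$ of context-free
$\om$-languages. Acceptance asserts the existence of a run with an arithmetical
property, so
\begin{equation}\label{incl}
\rBCL\ \subseteq\ \BCL\ \subseteq\ \CFL\ \subseteq\ \Ana .
\end{equation}

We use the (lightface) class $\Ana$ through its usual normal form.

\begin{theorem}[Kleene, see \cite{Mos,Sacks}]\label{kleene}
A set $L\subseteq X^\om$ is $\Ana$ if and only if there is a recursive set
$T\subseteq X^\star\times\N^\star$ such that for all $x\in X^\om$,
\[
x\in L\iff \exists y\in\N^\om\ \ \forall m\geq1\ \ (x[m],y[m])\in T .
\]
An index for $T$ can be computed from a $\Ana$ definition of $L$.
\end{theorem}

\begin{definition}
A \emph{counter program} with input alphabet $X$ has counters
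$c_1,\dots,c_k$, $k\geq1$, and a finite directed graph whose vertices are
called states. One state is initial. The edges leaving any given state are of
one of four kinds:
\begin{itemize}
\item one edge labelled $\inc_j$, which adds $1$ to $c_j$;
\item two edges labelled $\zero_j$ and $\dec_j$, where the first is taken if
$c_j=0$, and the second is taken if $c_j>0$ and subtracts $1$ from $c_j$;
\item one edge labelled $\rd(a)$ for each $a\in X$, which is taken if the next
input letter is $a$ and consumes that letter;
\item one edge labelled $\pr(o)$, where $o$ belongs to a finite output alphabet.
\end{itemize}
Let $\Delta$ be the set of edges. Started in the initial state with all counters
at $0$, the program follows on input $x\in X^\om$ a unique infinite path
$\tau(x)\in\Delta^\om$, the \emph{trace} of $x$.
\end{definition}

\begin{theorem}[Minsky \cite{Minsky}]\label{minsky}
Every recursive function $\N^r\to\N$ is computed by a subroutine that uses
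finitely many counters and only instructions of the first two kinds. The
subroutine can be obtained effectively from an index of the function.
\end{theorem}

\section{Context-free Gale-Stewart games}

\begin{definition}
Let $L\subseteq X^\om$. In round $n\geq1$ of the game $G(L)$, Player 1 chooses
$a_n\in X$ and then Player 2 chooses $b_n\in X$, each knowing all earlier
moves. Player 1 wins if $a_1b_1a_2b_2\cdots\in L$, and Player 2 wins otherwise.
The game is \emph{determined} if one of them has a winning strategy. For a class
$\mathcal C$ of $\om$-languages, $\Det(\mathcal C)$ says that $G(L)$ is
determined for every $L\in\mathcal C$.
\end{definition}

The main result is the following.

\begin{theorem}[Finkel \cite{Fin13}]\label{main}
\[
\Det(\Ana)\iff\Det(\CFL)\iff\Det(\BCL)\iff\Det(\rBCL).
\]
\end{theorem}

We begin with two lemmas, one for each task of the automaton.

\begin{lemma}\label{errors}
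For every counter program, the set $\tau(X^\om)^-\subseteq\Delta^\om$ of words
that are not traces is effectively in $\rBCL$.
\end{lemma}

\begin{proof}
Let $t=t_1t_2\cdots\in\Delta^\om$. Define the value of $c_j$ before $t_i$ as
the number of edges $\inc_j$ minus the number of edges $\dec_j$ among
$t_1,\dots,t_{i-1}$. Call $t_i$ an \emph{error} if
\begin{itemize}
\item[(a)] it does not start at the state where $t_{i-1}$ ends (at the initial
state, if $i=1$), or
\item[(b)] for some $j$, it is labelled $\zero_j$ and the value of $c_j$ is not
$0$, or it is labelled $\dec_j$ and the value of $c_j$ is $0$.
\end{itemize}
A trace has no error. A word without errors is the trace of any input that
begins with the letters read along that word. So the non-traces are exactly the
words containing an error.

The automaton guesses $j$ at its first step. It keeps the state of the program
in its finite control and the value of $c_j$ in its counter. When it meets an
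error of type (a), or an error of type (b) for this $j$, it enters a sink,
which is its only accepting state. Until then the value of $c_j$ is
nonnegative, so the counter can hold it. Some run reaches the sink if and only
if $t$ contains an error.
\end{proof}

\begin{lemma}\label{coding}
For every $\Ana$ set $L\subseteq X^\om$ one can effectively construct a counter
program, which reads every letter of every input, and a real-time $1$-counter
B\"uchi automaton accepting
\[
K_L=\tau(L)\ \cup\ \tau(X^\om)^- .
\]
\end{lemma}

\begin{proof}
Let $T$ be given by Theorem \ref{kleene}. We number the finite sequences of
integers as follows. Put $s_0=\lambda$. For $n=2^j(2p+1)$, put $p(n)=p$ and let
$s_n$ be $s_p$ followed by $j$. Then $n\mapsto s_n$ is a recursive bijection
from $\N$ onto $\N^\star$. Moreover $p(n)<n$, and hence $|s_n|\leq n$. Say that
$n\geq1$ is \emph{good} for $x$ if $(x[\,|s_n|\,],s_n)\in T$. Writing
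$y[m]=s_{n_m}$ in Theorem \ref{kleene}, we see that $x\in L$ if and only if
\begin{equation}\label{branch}
\text{there are $0=n_0<n_1<\cdots$ with $n_m$ good for $x$ and
$p(n_m)=n_{m-1}$ for all $m\geq1$.}
\end{equation}

\emph{The program.} At stage $n=1,2,\dots$ the program reads $x(n)$ and then,
if $n$ is good for $x$, prints the block
\[
B_n=\langle\ \mathtt{D}^{p(n)}\ \mathtt{Z}\ \mathtt{I}^{\,n}\ \rangle
\]
over the five letters $\langle,\mathtt D,\mathtt Z,\mathtt I,\rangle$. To do so
it keeps $n$ and a numerical code of $x[n]$ in two counters. Updating these,
computing $p(n)$, and deciding whether $n$ is good are recursive operations,
the last one because $|s_n|\leq n$. Theorem \ref{minsky} supplies subroutines
for them. A power of a letter is printed by a loop that empties a counter.
Every stage terminates, so the whole input is read.

\emph{The automaton.} Let $\mathcal C$ be the following automaton over $\Delta$,
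with an initial state $q_0$ and an accepting state $q_1$. In $q_0$ it leaves its
counter alone and may stay in $q_0$ on any edge. On an edge printing $\langle$
it may also move to $q_1$. In $q_1$ it obeys what is printed:
\begin{center}
\begin{tabular}{cl}
$\mathtt D$ & subtract $1$, and block if the counter is $0$;\\
$\mathtt Z$ & block unless the counter is $0$;\\
$\mathtt I$ & add $1$;\\
$\rangle$ & return to $q_0$.
\end{tabular}
\end{center}
All other edges are ignored in $q_1$.

On $\tau(x)$, then, $\mathcal C$ executes some of the printed blocks and skips
the others. Each block is printed in finitely many steps, so a run is accepting
exactly when it executes infinitely many blocks. The block $B_n$ can be executed
if and only if the counter holds $p(n)$, and afterwards the counter holds $n$.
The accepting runs on $\tau(x)$ therefore correspond to the sequences in
\eqref{branch}, and $\mathcal C$ accepts $\tau(x)$ if and only if $x\in L$.
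Hence $K_L=L(\mathcal C)\cup\tau(X^\om)^-$, and we conclude by Lemma
\ref{errors}.
\end{proof}

\begin{proposition}\label{game}
For every $\Ana$ set $L\subseteq X^\om$ one can effectively construct a
real-time $1$-counter B\"uchi automaton $\mathcal A$ such that each player has
a winning strategy in $G(L(\mathcal A))$ if and only if that player has one in
$G(L)$.
\end{proposition}

\begin{proof}
Group the letters of a play of $G(L)$ in pairs, so that $L$ becomes a $\Ana$
subset of $(X\times X)^\om$, and apply Lemma \ref{coding} to it. Each reading
edge $\rd(a,b)$ now reads one full round of $G(L)$.

Consider the game in which, in round $i$, Player 1 chooses a letter $a_i\in X$
and Player 2 chooses an edge $t_i\in\Delta$. Player 1 wins if
\[
t_1t_2\cdots\in K_L,\qquad\text{or some $t_i$ is labelled $\rd(a,b)$ with
$a\neq a_i$.}
\]
Formally both players write letters of $X\times\Delta$, and the irrelevant
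component of each move is ignored. The first condition is checked by running
the automaton for $K_L$ on every second letter, and the second condition is
regular. So this game is $G(L(\mathcal A))$ for a real-time $1$-counter B\"uchi
automaton $\mathcal A$.

Say that Player 2 \emph{cheats} in round $i$ if $t_i$ is an error, or is
labelled $\rd(a,b)$ with $a\neq a_i$. Once he has cheated he loses, however the
play continues. As long as he has not cheated, his moves form the beginning of
a trace. Call the next round \emph{active} if the program has reached a reading
state, and \emph{idle} otherwise. Then:
\begin{itemize}
\item in an idle round Player 1's letter has no effect, and exactly one edge
avoids cheating;
\item in an active round, after Player 1 has chosen $a$, the edges that avoid
cheating are the edges $\rd(a,b)$ leaving the current state, one for each
$b\in X$.
\end{itemize}
The program reads all its input, so without cheating another active round
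always comes. The pairs read in the active rounds form a play $x$ of $G(L)$,
and $t_1t_2\cdots=\tau(x)$. Player 1 wins if and only if $x\in L$. Thus,
without cheating, the new game is $G(L)$ with idle rounds inserted.

Suppose that a player has a winning strategy $F$ in $G(L(\mathcal A))$. This
player plays $G(L)$ while running an auxiliary play according to $F$. In idle
rounds the opponent is given a fixed letter, if the opponent is Player 1, or the
only edge that avoids cheating, if the opponent is Player 2. In the $n$th
active round the opponent is given his or her $n$th real move, and the letter
$a$ or $b$ chosen by $F$ is used as the player's own $n$th real move. There is
no cheating in the auxiliary play. This holds by construction if $F$ belongs to
Player 1, and because $F$ is winning if it belongs to Player 2. So the two plays
have the same winner, and we have described a winning strategy in $G(L)$.

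Conversely, a winning strategy in $G(L)$ wins $G(L(\mathcal A))$ when it is
applied to the active rounds. If it belongs to Player 2, he also takes care
never to cheat. If it belongs to Player 1, she plays arbitrarily in idle rounds
and after any cheating.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications from left to right follow from \eqref{incl}. Proposition
\ref{game} shows that $\Det(\rBCL)$ implies $\Det(\Ana)$.
\end{proof}

\begin{remark}
The same conclusion holds for every class between $\rBCL$ and $\Ana$, such as
the real-time $8$-counter languages considered in \cite{Fin13}. Proposition
\ref{game} is the effective form of the theorem that is noted there.
\end{remark}

\section{Context-free Wadge games}

\begin{definition}[Wadge \cite{Wadge}]
Let $L\subseteq X^\om$ and $L'\subseteq Y^\om$. In each round of the game
$W(L,L')$, Player 1 writes a letter of $X$, and then Player 2 writes a letter of
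$Y$ or skips. Let $a$ and $b$ be the words they produce. Player 2 wins if $b$
is infinite and $a\in L\Leftrightarrow b\in L'$. The sentence
$\WDet(\mathcal C)$ says that $W(L,L')$ is determined for all
$L,L'\in\mathcal C$.

We write $L\leq_W L'$ if $L=f^{-1}(L')$ for some continuous
$f:X^\om\to Y^\om$. An analytic set is \emph{complete} if every analytic set is
$\leq_W$ it.
\end{definition}

Player 2 has a winning strategy in $W(L,L')$ if and only if $L\leq_W L'$
\cite{Wadge}. If Player 1 has one, her answers to the plays without skips show
that $(L')^-\leq_W L$. We use three further textbook facts \cite{Kechris,Mos}.
Wadge games between Borel sets are determined. An analytic set with analytic
complement is Borel (Suslin). Some $\Ana$ subset of $\{0,1\}^\om$ is complete,
for instance the set of codes of ill-founded trees. Like \cite{Fin13}, we also
quote the purely set-theoretic equivalence
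\begin{equation}\label{known}
\Det(\Ana)\iff\WDet(\Ana),
\end{equation}
for which see \cite{Harrington,LSR}.

\begin{theorem}[Finkel \cite{Fin13}]\label{wadge}
\[
\Det(\Ana)\iff\WDet(\CFL)\iff\WDet(\BCL)\iff\WDet(\rBCL).
\]
\end{theorem}

The map $\tau$ of Lemma \ref{coding} is recursive, hence continuous. It is
injective, because $x$ can be read off $\tau(x)$. By compactness it is a
homeomorphism onto a closed set. Also $\tau^{-1}(K_L)=L$, so $L\leq_W K_L$.

The first lemma below follows Wadge's classical argument for the completeness
of non-Borel analytic sets. The choice of $U$ is what removes the non-traces.

\begin{lemma}\label{complete}
If $\WDet(\rBCL)$ holds, then every non-Borel $\Ana$ set $L\subseteq X^\om$ is
complete.
\end{lemma}

\begin{proof}
Take a complete $\Ana$ subset of $\{0,1\}^\om$ and regard it as a subset $U$ of
$\{0,1,2\}^\om$. It is still $\Ana$ and complete, and it now has empty
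interior. By hypothesis $W(K_U,K_L)$ is determined. If Player 1 had a winning
strategy, we would have $L^-\leq_W K_L^-\leq_W K_U$, and $L$ would be Borel by
Suslin's theorem. So Player 2 has one, and $U\leq_W K_U\leq_W K_L$.

Let $f$ be continuous with $U=f^{-1}(K_L)$, and let $\tau$ be the trace map for
$L$. The set $f^{-1}(\tau(X^\om)^-)$ is open and contained in $U$, so it is
empty. Thus $\tau^{-1}\circ f$ is defined everywhere, and it is a continuous
reduction of $U$ to $L$.
\end{proof}

\begin{lemma}\label{borel}
If $L$ is complete and $L'\subseteq Y^\om$ is Borel, then Player 1 has a winning
strategy in $W(L,L')$.
\end{lemma}

\begin{proof}
Write $\diamond$ for a skip. Let $E$ be the set of $z\in(Y\cup\{\diamond\})^\om$
from which erasing every $\diamond$ leaves an infinite word outside $L'$. This
set is Borel, so $E=f^{-1}(L)$ for some continuous $f$.

Player 1 maintains a finite word $u$, initially empty. In round $n$ she appends
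letters $\diamond$ to $u$ until $f(z)(n)$ is the same for all $z$ extending $u$.
Finitely many suffice, by continuity of $f$ at $u\diamond^\om$. She plays this
letter, and then appends Player 2's move to $u$. In the limit $u$ becomes an
infinite word $z$, she has played $f(z)$, and erasing the skips from $z$ gives
Player 2's word $b$. Either $b$ is finite, or
$f(z)\in L\Leftrightarrow b\notin L'$. In both cases she wins.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wadge}]
By \eqref{incl} and \eqref{known}, it suffices to derive $\WDet(\Ana)$ from
$\WDet(\rBCL)$. Let $L$ and $L'$ be $\Ana$. If $L'$ is not Borel, it is
complete by Lemma \ref{complete}, and Player 2 has a winning strategy in
$W(L,L')$. If $L'$ is Borel and $L$ is not, Player 1 has one by Lemmas
\ref{complete} and \ref{borel}. If both are Borel, the game is determined.
\end{proof}

We come to the independence result. Let $\om_1^{\mathbf L}$ be the first
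uncountable ordinal of the constructible universe. If ZFC is consistent, then so
are ZFC $+$ $\om_1^{\mathbf L}=\om_1$ and ZFC $+$ $\om_1^{\mathbf L}<\om_1$
\cite{Jech}. A set is \emph{thin} if it has no nonempty perfect subset. We need
the following classical theorems of ZFC.
\begin{itemize}
\item[(i)] An explicit $\Pi^1_1$ formula defines a thin set
$C_1\subseteq\{0,1\}^\om$ that contains every thin $\Pi^1_1$ subset of
$\{0,1\}^\om$. It is countable if and only if $\om_1^{\mathbf L}<\om_1$
(Guaspari, Kechris, Sacks; see \cite{Kechris75,Mos}).
\item[(ii)] Every thin analytic set is countable, and every member of a countable
$\Ana$ set is hyperarithmetical \cite{Mos,Sacks}.
\item[(iii)] Kleene's $\mathcal O$ is not hyperarithmetical, and
$\{\mathcal O\}$ is a $\Pi^1_1$ set \cite{Sacks}.
\item[(iv)] The regular language $P=(0^\star1)^\om$ is
$\mathbf\Pi^0_2$-complete, and so is not $\mathbf\Sigma^0_2$ \cite{Kechris}.
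\end{itemize}

\begin{theorem}[Finkel \cite{Fin13}]\label{indep}
One can effectively construct a real-time $1$-counter B\"uchi automaton
$\mathcal A$ for which ZFC proves the following about the game
$W(L(\mathcal A),P)$.
\begin{enumerate}
\item[(1)] Player 1 has no winning strategy.
\item[(2)] If $\om_1^{\mathbf L}=\om_1$, the game is not determined.
\item[(3)] If $\om_1^{\mathbf L}<\om_1$, Player 2 has a winning strategy, but no
hyperarithmetical one.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{coding} to the $\Ana$ formula defining $C_1^-$, and let
$\mathcal A$ be the resulting automaton. The complement of $L(\mathcal A)$ is
$D=\tau(C_1)$, which is thin and has the cardinality of $C_1$.

A winning strategy for Player 1 would give a continuous $g$ with
$P=g^{-1}(D)$. The set $g(P)$ would be an analytic subset of $D$, hence
countable by (ii). Then $P=g^{-1}(g(P))$ would be a countable union of closed
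sets, contrary to (iv). This proves (1).

By (iv), Player 2 has a winning strategy if and only if $D$ is
$\mathbf\Sigma^0_2$. Since $D$ is thin, this happens if and only if $D$ is
countable, that is, if and only if $\om_1^{\mathbf L}<\om_1$. This proves (2)
and the first half of (3).

Finally, suppose that Player 2 has a hyperarithmetical winning strategy $F$.
Then $x\in C_1$ if and only if the answer of $F$ to $\tau(x)$ contains finitely
many letters $1$. So the countable set $C_1$ is $\Delta^1_1$, and by (ii) all
its members are hyperarithmetical. But $\mathcal O\in C_1$ by (i) and (iii), a
contradiction.
\end{proof}

\section{Concluding remarks}

All three theorems rest on Lemma \ref{coding}. Its proof is short because the
computing is done by a deterministic program, whose counters can be checked one
at a time. The only nondeterministic part of a $\Ana$ definition is the choice
of a branch, and that requires remembering just one integer.

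Both automata in the construction test their counter for zero, so the proof
does not extend as it stands to the blind counters studied in \cite{FS21,Skr}.

\end{document}
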